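\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Mt}{\mathbb{M}_2}
\newcommand{\HF}{H\underline{\F_2}}

\begin{document}

\title[A short proof of the structure theorem]{A Short Proof of the Structure
Theorem for $RO(C_2)$-graded Bredon Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~May proved that the $RO(C_2)$-graded Bredon cohomology of a finite $C_2$-CW
complex, with coefficients in $\underline{\F_2}$, is a direct sum of shifts of
the cohomology of a point and shifts of the cohomologies of antipodal spheres.
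We give a short proof of this theorem, including the bounds on the shifts, from
two long exact sequences and linear algebra. The main observation is that
multiplication by the class $\theta$ factors through the forgetful map. The
proof uses no Toda brackets, module spectra, or classification of chain
complexes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $RO(C_2)$-graded cohomology of a $C_2$-space, with coefficients in the
constant Mackey functor $\underline{\F_2}$, is a module over the cohomology
$\Mt$ of a point. This ring is not Noetherian and has a great many modules, but
very few of them come from finite complexes. The goal of this paper is to give a
short and elementary proof of that fact.

Write $\A_n$ for the cohomology of the antipodal $n$-sphere. The structure
theorem of C.~May \cite[Theorem 5.1]{May} says that every finite $C_2$-CW
complex $X$ satisfies
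\[
H^{*,*}(X;\underline{\F_2}) \cong
(\oplus_i \Sigma^{p_i,q_i}\Mt) \oplus (\oplus_j \Sigma^{r_j,0}\A_{n_j})
\]
as an $\Mt$-module, with $0 \leq q_i \leq p_i$ and $0 \leq r_j$. It has been
used, for example, in Hazel's computation of the cohomology of $C_2$-surfaces
\cite{Haz}.

We know of three earlier approaches. May's proof first splits off free summands
using the self-injectivity of $\Mt$. It then realizes the complement as the
homotopy of an $\HF$-module, in order to apply the Toda bracket
$\langle \tau,\theta,\rho\rangle = 1$ and a matric Toda bracket derived from it.
Localizations at $\rho$ and at $\tau$ finish the argument. The first step can
now be shortened, since Hogle--May--Zou \cite{HMZ} and
Kong--Krause--Liu--Shi--Xu \cite{KKLSX} deduce self-injectivity from a
self-duality. Dugger, Hazel, and May \cite{DHM} gave a second proof, which passes
from $\HF$-modules to complexes of Mackey functors and runs a splitting
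algorithm on perfect complexes. Their introduction also outlines a third
approach, due to Wilson, which glues module spectra along the Tate square. These
last two approaches classify all finite $\HF$-modules, which we do not attempt.

We keep May's plan of removing the free summands and showing that $\tau$ is
invertible on what remains. The new ingredient is the use of the formula
\[
\theta u = \partial\big(\tau^{-1}\psi(u)\big),
\]
where $\psi$ and $\partial$ are consecutive maps in the forgetful long exact
sequence. It replaces both Toda brackets by a four-line diagram chase. The
conclusions of that chase pass to direct summands, so no module has to be
realized by a spectrum. In addition, one comparison with the fixed set replaces
the localizations and the vanishing regions of \cite{May}.

For $X$ a point, the formula is the familiar fact that $\theta$ is a transfer. It
is also essentially the hidden $\tau$-extension that May, following a suggestion
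of Isaksen, uses in a second computation of the Toda bracket
\cite[Section 4]{May}. Our point is that multiplying it by $u$ makes the
brackets unnecessary.

\subsection{Proof sketch}
A class $u$ with $\theta u \neq 0$ generates a free summand, so we can write
$H^{*,*}(X) = P \oplus Q$ with $P$ free and $\theta Q = 0$. The formula above
shows that $\rho$ is injective on the kernel of $\tau\colon Q \to Q$ and
surjective on its cokernel. Outside a bounded range of topological dimensions,
$X$ has the same cohomology as its fixed set. It follows that the kernel is
bounded above and the cokernel is bounded below, so both vanish. Thus $Q$ is
determined by a finite-dimensional vector space with the nilpotent operator
$\tau^{-1}\rho$. The Jordan blocks of this operator give the $\A_{n_j}$.

\subsection{Organization of the paper}
Sections \ref{prelim} and \ref{tools} recall the standard facts we assume and
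set up the two long exact sequences. The proof occupies Sections \ref{modules}
and \ref{main}. It does not rely on any result of \cite{May}, \cite{DHM},
\cite{HMZ}, or \cite{KKLSX}. Section \ref{apps} recovers the splitting at the
level of spectra.

\section{Preliminaries}\label{prelim}

We use the notation of \cite{May}. Let $\R^{p,q} \in RO(C_2)$ be the sum of $p-q$
trivial lines and $q$ sign lines, and let $S^{p,q}$ be its sphere. Cohomology in
this degree, always with coefficients in $\underline{\F_2}$, is written
$H^{p,q}$. The index $p$ is the \dfn{topological dimension} and $q$ is the
\dfn{weight}. Modules and submodules are bigraded, and tensor products are over
$\F_2$.

We assume the formal properties of a multiplicative $RO(C_2)$-graded cohomology
theory \cite{Alaska}: long exact sequences, suspension isomorphisms for
representation spheres, and products compatible with both. With our coefficients
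the products are commutative and there are no signs. We also use the standard
identifications
\[
H^{p,0}(X) \cong H^p_{sing}(X/C_2)
\qquad\text{and}\qquad
H^{p,q}(C_2 \times X) \cong H^p_{sing}(X)
\]
with singular cohomology mod $2$. Beyond this we need only the cohomology of the
two orbits. That computation goes back to Stong; see \cite{Car}, \cite{Dug}, and
\cite{Lew}.

\subsection{Cohomology of a point}\label{point}
The ring $\Mt = H^{*,*}(pt)$ has an $\F_2$-basis of \dfn{monomials}
\[
\rho^k\tau^\ell \in \Mt^{k,\,k+\ell}
\qquad\text{and}\qquad
\frac{\theta}{\rho^k\tau^\ell} \in \Mt^{-k,\,-k-\ell-2}
\qquad (k,\ell \geq 0).
\]
The two families span the \dfn{upper cone} and the \dfn{lower cone}. Products are
as the notation suggests, with $\rho\theta = \tau\theta = 0$, and the product of
two elements of the lower cone is zero. The element $\rho$ is the class of the
inclusion $S^{0,0} \to S^{1,1}$. The following properties are visible from the
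basis.
\begin{enumerate}[(M1)]
\item Each bidegree contains at most one monomial.
\item Multiplication by $\tau$ is injective on $\Mt^{p,*}$ for $p>0$ and
surjective on $\Mt^{p,*}$ for $p<0$.
\item Let $\epsilon\colon \Mt \to \F_2$ take the coefficient of $\theta$. For all
$p$ and $q$, the pairing $(a,b) \mapsto \epsilon(ab)$ between $\Mt^{p,q}$ and
$\Mt^{-p,-q-2}$ is perfect. It matches $\rho^k\tau^\ell$ with
$\theta/(\rho^k\tau^\ell)$.
\end{enumerate}
Every element of the lower cone is killed by a power of $\tau$. So an
$\Mt$-module on which $\tau$ acts bijectively is the same thing as an
$\F_2[\tau^{\pm1},\rho]$-module, with the lower cone acting as zero.

\subsection{Cohomology of the antipodal sphere}
Let $S^n_a$ be the $n$-sphere with the antipodal action, and put
$\A_n = H^{*,*}(S^n_a)$. The free orbit has cohomology ring
$\A_0 = H^{*,*}(C_2) = \F_2[\tau^{\pm1}]$. For any $X$, the ring
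$H^{*,*}(C_2 \times X)$ is an algebra over $\A_0$, so $\tau$ is invertible in
it. In general
\begin{equation}\label{An}
\A_n \cong \F_2[\tau^{\pm1},\rho]/(\rho^{n+1}).
\end{equation}
This is well known, and we check it in \ref{An proof}.

\section{Computational tools}\label{tools}

Both lemmas in this section are standard. The first is due to Araki and Murayama
\cite{AM}.

\begin{lemma}[Forgetful long exact sequence]\label{les}
For a $C_2$-CW complex $X$ there is a natural exact sequence
\[
H^{p-1,q-1}(X) \xrightarrow{\ \rho\ } H^{p,q}(X) \xrightarrow{\ \psi\ }
H^{p,q}(C_2 \times X) \xrightarrow{\ \partial\ } H^{p,q-1}(X)
\xrightarrow{\ \rho\ } H^{p+1,q}(X),
\]
where $\psi$ is induced by the projection. The map $\partial$ satisfies
$\partial(e\,\psi(u)) = \partial(e)\,u$ for $e \in H^{*,*}(C_2 \times X)$ and
$u \in H^{*,*}(X)$. In particular, it is $\Mt$-linear.
\end{lemma}

\begin{proof}
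Smash the cofiber sequence ${C_2}_+ \to S^{0,0} \to S^{1,1}$ with $X_+$, take
cohomology, and use the suspension isomorphism
$\tilde H^{p,q}(S^{1,1} \wedge X_+) \cong H^{p-1,q-1}(X)$. Connecting maps and
suspension isomorphisms commute with multiplication by classes on $X$, which
gives the formula for $\partial$.
\end{proof}

\begin{lemma}[Restriction to the fixed set]\label{fixed}
Let $X$ be a finite $C_2$-CW complex of dimension $m$, and let
$W = H^*_{sing}(X^{C_2})$, placed in weight zero. Then
$H^{*,*}(X^{C_2}) \cong \Mt \otimes W$, and the restriction map
\[
H^{*,*}(X) \to \Mt \otimes W
\]
is bijective in topological dimensions $p>m$ and $p<-1$.
\end{lemma}

\begin{proof}
On finite complexes $Y$ with trivial action, multiplication
$\Mt \otimes H^{*,0}(Y) \to H^{*,*}(Y)$ is a map of cohomology theories. It is an
isomorphism for a point, and hence for all such $Y$.

The complex $X$ is built from $X^{C_2}$ by attaching cells $C_2 \times D^k$ with
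$0 \leq k \leq m$. The relative cohomology of such a cell is $\Sigma^{k,0}\A_0$,
which lies in topological dimension $k$. By induction on cells,
$H^{p,q}(X,X^{C_2}) = 0$ unless $0 \leq p \leq m$. Now apply the long exact
sequence of the pair.
\end{proof}

\subsection{Computing the cohomology of the antipodal sphere}\label{An proof}
Since $S^n_a$ has only free cells, the five lemma shows that $\tau$ acts
bijectively on $\A_n$. The weight zero part is $H^*_{sing}(\R P^n)$. So
$\A_n^{p,q}$ is $\F_2$ for $0 \leq p \leq n$ and is zero otherwise. To prove
\eqref{An}, it remains to see that $\rho$ is injective on $\A_n^{p,*}$ for
$0 \leq p < n$. Equivalently, $\partial$ must vanish on
$H^{p,*}(C_2 \times S^n_a)$. This group is zero for $0<p<n$. For $p=0<n$ it is
spanned by the integer powers of $\tau$, and these lie in the image of $\psi$.

\section{Graded modules and cohomology}\label{modules}

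We begin with a purely algebraic lemma. Its statement follows from Lemma 4.1 and
Proposition 4.2 of \cite{May}. The proof below is the usual argument for a
Frobenius algebra. It is an elementary form of the duality argument in
\cite{HMZ} and \cite{KKLSX}, and we do not claim it as new.

\begin{lemma}\label{split}
Let $N$ be an $\Mt$-module and let $u \in N$ be homogeneous with
$\theta u \neq 0$. Then $u$ generates a free direct summand of $N$.
\end{lemma}

\begin{proof}
Choose a linear map $\lambda\colon N \to \F_2$ with $\lambda(\theta u) = 1$ that
vanishes outside the bidegree of $\theta u$. By (M1), $\lambda(cu) = \epsilon(c)$
for all $c \in \Mt$. Consider the bigraded submodule
\[
N' = \{\, y \in N \mid \lambda(by) = 0 \text{ for all } b \in \Mt \,\}.
\]
For homogeneous $y \in N$, the functional $b \mapsto \lambda(by)$ on $\Mt$
vanishes outside one bidegree. By (M3) there is exactly one $a \in \Mt$ with
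$\lambda(by) = \epsilon(ba)$ for all $b$. Since
$\epsilon(ba) = \lambda(b \cdot au)$, there is exactly one $a$ with
$y - au \in N'$. Hence $(a,y') \mapsto au + y'$ is a bijection
$\Mt \oplus N' \to N$.
\end{proof}

For the rest of this section, fix $X$, $m$, and $W$ as in Lemma \ref{fixed}, and
write $H = H^{*,*}(X)$. The next proposition is the key step.

\begin{prop}\label{factor}
For every $u \in H$ we have $\theta u = \partial(\tau^{-1}\psi(u))$.
\end{prop}

\begin{proof}
Since $\rho\theta = 0$, exactness for a point shows that $\theta$ is in the image
of $\partial\colon H^{0,-1}(C_2) \to H^{0,-2}(pt)$. The only nonzero element of
the source is $\tau^{-1}$, so $\partial(\tau^{-1}) = \theta$. By naturality the
same equation holds for $X$. Therefore
$\partial(\tau^{-1}\psi(u)) = \partial(\tau^{-1})\,u = \theta u$.
\end{proof}

As a consequence we recover Lemmas 4.7 and 4.8 of \cite{May} for $H$. There they
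are proved by juggling matric Toda brackets.

\begin{lemma}\label{chase}
Let $u, y \in H$.
\begin{enumerate}[\rm(a)]
\item If $\theta u = 0$, then $u \in \rho H + \tau H$.
\item If $\rho y = \tau y = 0$, then $y \in \theta H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{les} and Proposition \ref{factor}.

(a) We have $\partial(\tau^{-1}\psi(u)) = 0$, so $\tau^{-1}\psi(u) = \psi(v)$ for
some $v$. Then $\psi(u - \tau v) = 0$, so $u - \tau v \in \rho H$.

(b) Since $\rho y = 0$, we can write $y = \partial(e)$. Then
$\partial(\tau e) = \tau y = 0$, so $\tau e = \psi(v)$ for some $v$. Thus
$y = \partial(\tau^{-1}\psi(v)) = \theta v$.
\end{proof}

Next we use the fixed set to control the two kinds of summand.

\begin{lemma}\label{periodic}
If $Q$ is a direct summand of $H$ with $\theta Q = 0$, then $\tau$ acts
bijectively on $Q$.
\end{lemma}

\begin{proof}
Let $K$ and $L$ be the kernel and cokernel of $\tau\colon Q \to Q$. Apply Lemma
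\ref{chase} to elements of $Q$ and project back to $Q$. Part (a) gives
$Q = \rho Q + \tau Q$, so $\rho$ is surjective on $L$. Part (b) shows that an
element of $K$ killed by $\rho$ lies in $\theta Q = 0$, so $\rho$ is injective on
$K$.

The space $W$ lies in degrees $0,\dots,m$. By Lemma \ref{fixed} and (M2), $\tau$
is injective on $H^{p,*}$ for $p>m$ and surjective on $H^{p,*}$ for $p<-1$. The
same then holds for the summand $Q$. So $K^{p,*} = 0$ for $p>m$ and
$L^{p,*} = 0$ for $p<-1$. Since $\rho$ raises $p$ by one, injectivity forces
$K = 0$ and surjectivity forces $L = 0$.
\end{proof}

\begin{lemma}\label{bounds}
Suppose $H$ has a submodule isomorphic to $\oplus_{i=1}^s \Sigma^{p_i,q_i}\Mt$.
Then $s \leq \dim W$, and $0 \leq q_i \leq p_i$ for each $i$.
\end{lemma}

\begin{proof}
When $p$ and $q-p$ are both large, each of the $s$ summands is nonzero in
bidegree $(p,q)$. But $\dim H^{p,q} \leq \dim W$ for $p>m$, by Lemma \ref{fixed}
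and (M1). So $s \leq \dim W$.

Let $u$ generate the $i$th summand, and let $\bar u \in \Mt \otimes W$ be its
restriction to the fixed set. For large $k$, the nonzero class
$(\theta/\rho^k)u$ has topological dimension less than $-1$. Hence
$(\theta/\rho^k)\bar u \neq 0$ by Lemma \ref{fixed}. Any monomial not killed by
$\theta/\rho^k$ is a power of $\rho$. So $\bar u$ has a nonzero term
$\rho^\ell \otimes w$, where $\ell \geq 0$ and $w \in W$ has some degree
$d \geq 0$. Comparing bidegrees gives $(p_i,q_i) = (\ell+d,\ell)$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{May}, the bounds on $(p_i,q_i)$ are deduced from
the vanishing of $H$ on the regions $\{p<0,\ q>p-2\}$ and $\{p>m,\ q<p-m\}$. For
$m \geq 1$ the module $\Sigma^{0,-1}\Mt$ also vanishes on both regions, so they do
not by themselves give $q_i \geq 0$. Lemma \ref{bounds} supplies this
inequality.
\end{remark}

\section{The main theorem}\label{main}

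\begin{thm}[C.~May]\label{main thm}
Let $X$ be a finite $C_2$-CW complex. There is an isomorphism of $\Mt$-modules
\[
H^{*,*}(X;\underline{\F_2}) \cong
(\oplus_i \Sigma^{p_i,q_i}\Mt) \oplus (\oplus_j \Sigma^{r_j,0}\A_{n_j})
\]
in which both sums are finite, $0 \leq q_i \leq p_i$, and $0 \leq r_j$.
\end{thm}

\begin{proof}
Consider the decompositions $H^{*,*}(X) = P \oplus Q$ with $P$ free of finite
rank, allowing $P = 0$. By Lemma \ref{bounds} the rank of $P$ is bounded, so we
may choose a decomposition in which it is maximal. The same lemma gives
$P \cong \oplus_i \Sigma^{p_i,q_i}\Mt$ with $0 \leq q_i \leq p_i$. Maximality and
Lemma \ref{split} imply $\theta Q = 0$. By Lemma \ref{periodic}, $\tau$ acts
bijectively on $Q$.

Thus $Q$ is a module over $\F_2[\tau^{\pm1},\rho] = \F_2[\tau^{\pm1},x]$, where
$x = \tau^{-1}\rho$ has bidegree $(1,0)$, and
$Q \cong \F_2[\tau^{\pm1}] \otimes Q^{*,0}$. The graded vector space
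$Q^{*,0} \subseteq H^*_{sing}(X/C_2)$ is finite-dimensional and lies in
nonnegative degrees. The operator $x$ on it has degree one, so it is nilpotent
and has a homogeneous Jordan basis. That is,
\[
Q^{*,0} \cong \oplus_j \Sigma^{r_j}\F_2[x]/(x^{n_j+1})
\qquad\text{with } r_j, n_j \geq 0.
\]
Tensoring with $\F_2[\tau^{\pm1}]$ and using \eqref{An} gives
$Q \cong \oplus_j \Sigma^{r_j,0}\A_{n_j}$.
\end{proof}

\begin{remark}\label{reduced}
The same proof applies to any direct summand of $H^{*,*}(X)$. In particular, the
theorem holds for the reduced cohomology of a based finite complex.
\end{remark}

\section{Applications}\label{apps}

\subsection{Spectrum level splitting}
May also lifts the decomposition to genuine $C_2$-spectra
\cite[Section 6]{May}. For completeness we deduce this from Theorem
\ref{main thm}. The argument is dual to the one given there, and it is the only
place where we use spectra.

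\begin{cor}[C.~May]
Let $X$ be a based finite $C_2$-CW complex. Decompose $\tilde H^{*,*}(X)$ as in
Theorem \ref{main thm}, and put
\[
Y = \Big(\bigvee_i S^{p_i,q_i}\Big) \vee
\Big(\bigvee_j S^{r_j,0} \wedge {S^{n_j}_a}_+\Big).
\]
Then $\Sigma^\infty X \wedge \HF \simeq \Sigma^\infty Y \wedge \HF$.
\end{cor}

\begin{proof}
For a based complex $Z$, let $D(Z)$ be the $\HF$-module $F(\Sigma^\infty Z,\HF)$.
Its bigraded homotopy is $\tilde H^{*,*}(Z)$. Write
$\tilde H^{*,*}(X) = P \oplus Q$ as above, using Remark \ref{reduced}. Let $u_i$
be the free generators of $P$, and let $y_j \in Q$ correspond to
$1 \in \A_{n_j}$.

The module $D(S^{p_i,q_i})$ is free on one generator, so $u_i$ defines a map from
it to $D(X)$. The cofiber sequence ${S^n_a}_+ \to S^{0,0} \to S^{n+1,n+1}$
exhibits $D({S^n_a}_+)$ as the cofiber of $\rho^{n+1}$ on $\HF$. Since
$\rho^{n_j+1}y_j = 0$, there is therefore a module map
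$D(S^{r_j,0} \wedge {S^{n_j}_a}_+) \to D(X)$ sending $1$ to $y_j$. Together these
maps give $f\colon D(Y) \to D(X)$.

On bigraded homotopy, $f$ is an endomorphism of $P \oplus Q$ that restricts to
the inclusion of $P$. Its component $Q \to Q$ fixes each $y_j$ and commutes with
$\rho$ and $\tau$, hence with $\tau^{-1}$. So this component is the identity, and
$f$ is an isomorphism on bigraded homotopy. The cofiber sequence
${C_2}_+ \to S^{0,0} \to S^{1,1}$ and the five lemma show that $f$ is also an
isomorphism on underlying homotopy. Thus $f$ is an equivalence. Finite complexes
are dualizable, so taking $\HF$-linear duals gives the result.
\end{proof}

\end{document}
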